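\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf Collapse of Random Attractors for Reaction-Diffusion Equations Driven by a Single Wiener Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One real Wiener process, acting additively through a profile that may change sign, is shown to reduce the random attractor of a polynomial Reaction-Diffusion equation on $\R^n$ to a single exponentially attracting point, at every noise intensity. The profile has to break a symmetry and to act wherever the reaction is not strictly dissipative. For the Chafee-Infante equation on an interval the second requirement is removed: beyond the first bifurcation, the attractor collapses at every intensity if and only if the frequencies present in the profile have greatest common divisor one.
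\end{abstract}

{\bf Key words.} Stochastic Reaction-Diffusion equation, random attractor, lower semicontinuity, synchronization, degenerate noise, exponential mixing.

{\bf MSC 2020.} Primary 37L55. Secondary 60H15, 35B41, 37A25.

\section{Introduction}

In this paper, we determine the random attractor of the stochastic Reaction-Diffusion equation
\be\label{intro1}
du+(\lambda u-\Delta u)\,dt=(f(x,u)+g(x))\,dt+\epsilon h\,dW
\ee
on $\R^n$. Here $\lambda$ and $\epsilon$ are positive, $f$ is a polynomial in $u$ of odd degree $m\ge3$ with leading coefficient $-1$, and $W$ is one real Wiener process. The profile $h$ may change sign and may vanish on open sets. Bounded domains are treated at the same time.

Random attractors go back to \cite{cf94,fs}, and their existence for equations of the form \eqref{intro1} on $\R^n$ was proved in \cite{blw}. As $\epsilon\to0$, the random attractor $\A_\epsilon(\omega)$ enters every neighborhood of the deterministic attractor $\A_0$. This upper semicontinuity was obtained in \cite{clr} for bounded domains and by Wang \cite{wang} for $\R^n$. It does not say how much of $\A_0$ survives the perturbation.

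In some cases it is known that only one point survives. This was found in \cite{cf98} for a scalar ordinary differential equation, and in \cite{cclr} for the Chafee-Infante equation with infinite-dimensional noise. For order-preserving systems, \cite{cs,fgs} deduce such a collapse from uniqueness or mixing of the stationary measure. For degenerate noise, however, that uniqueness is the main problem. The theory of Hairer and Mattingly \cite{hm11} addresses it when the Lie brackets of the equation span a dense subspace. Butkovsky and Scheutzow \cite{bs} showed that one Wiener process suffices on a torus if its profile is bounded below by a positive constant. Recently Liu, Xiang and Zhang \cite{lxz} proved exponential mixing for the one-dimensional Allen-Cahn equation with a localized white noise, using controllability and Malliavin calculus. We know of no earlier result that decides the question for one Wiener process with a general sign-changing profile, even on an interval.

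We prove the following (Theorem \ref{main}). Suppose, for simplicity, that $h\neq0$ almost everywhere. If
\be\label{intro2}
\sup h\ne\sup(-h),
\ee
then for every $\epsilon>0$ the attractor is a single point $\xi_\epsilon(\omega)$, and
$$
\E\sup_{u_0}\|u(t,\omega,u_0)-\xi_\epsilon(\theta_t\omega)\|_\infty\le ce^{-\alpha t},\qquad t\ge1,
$$
where the supremum is over all initial data. In particular the equation is exponentially mixing, and lower semicontinuity at $\epsilon=0$ fails whenever $\A_0$ has more than one point. Condition \eqref{intro2} is open and dense. For data analytic in a strip it can be replaced by $\int h\ne0$. For $n=1$ and analytic coefficients, the only possible obstruction is that the equation is odd under a reflection. This obstruction does occur.

For the Chafee-Infante equation
\be\label{ci}
du=(u_{xx}+\beta u-u^3)\,dt+\epsilon h\,dW,\qquad u(t,0)=u(t,\pi)=0,
\ee
with $\beta>1$, we classify all smooth profiles $h=\sum h_k\sin kx\neq0$, however small their support (Theorem \ref{cithm}). The attractor is a point for every $\epsilon>0$ if and only if
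$$
\gcd\{k:\ h_k\neq0\}=1,
$$
and the same condition characterizes uniqueness of the stationary measure for every $\epsilon>0$. Our results concern polynomial nonlinearities only, whereas \cite{wang} allows others, and we do not estimate how $\alpha$ depends on $\epsilon$.

The main difficulty is that a sign-changing noise does not push one solution above another. On $\R^n$, moreover, the positive cone of the phase space has empty interior. We therefore prove a gradient estimate for increasing observables only. For such observables the noise need not cancel a perturbation of the initial datum; it only has to dominate it approximately. By duality, this is possible unless $h$ is orthogonal at all times to a \emph{positive} solution of the adjoint linearized equation. The roughness of $W$ forces such a solution to be orthogonal to all odd functions of $h$, and to many other functions, and positivity turns these relations into a symmetry of the equation.

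Section 2 collects the notions we use, and Section 3 gives an abstract criterion for collapse. The cocycle of \eqref{intro1} is defined in Section 4 and estimated in Section 5. The gradient estimate is proved in Section 6. The last two sections contain the main theorems.

We write $\|\cdot\|$ and $\|\cdot\|_p$ for the norms of $L^2$ and $L^p$, and $(a,b)=\int ab\,dx$. The letters $c$, $c_i$ and $\alpha$ stand for positive constants, which may vary from one occurrence to the next and may depend on $\epsilon$.

\section{Random attractors}

Let $\Omega=\{\omega\in C(\R,\R):\omega(0)=0\}$ carry the Wiener measure $\PP$ and the ergodic shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and let $W(t)=\omega(t)$.

\begin{defn}
A cocycle on a Banach space $X$ is a family of maps $\Phi(t,\omega,\cdot):X\to X$, $t\ge0$, with $\Phi(0,\omega,u)=u$ and $\Phi(t+s,\omega,u)=\Phi(t,\theta_s\omega,\Phi(s,\omega,u))$. It is a continuous random dynamical system if it is jointly measurable and continuous in $u$. A random equilibrium is a random variable $\xi$ such that, almost surely, $\Phi(t,\omega,\xi(\omega))=\xi(\theta_t\omega)$ for all $t\ge0$.
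\end{defn}

\begin{defn}
Let $\mathcal D$ consist of the tempered random sets $B$, that is, those for which $e^{-\gamma t}\sup_{u\in B(\theta_{-t}\omega)}\|u\|_X\to0$ almost surely as $t\to\infty$, for all $\gamma>0$. A random attractor is a compact random set $\A\in\mathcal D$ such that, almost surely, $\Phi(t,\omega,\A(\omega))=\A(\theta_t\omega)$ for $t\geq0$, and
$$
\dist\big(\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega)),\A(\omega)\big)\to0\quad\mbox{as } t\to\infty
$$
for each $B\in\mathcal D$. Here $\dist$ is the Hausdorff semi-distance.
\end{defn}

We use the following existence theorem from \cite{blw,fs}.

\begin{prop}\label{att}
Let $\Phi$ be a continuous random dynamical system on a separable Banach space. Suppose that a closed set in $\mathcal D$ absorbs every $B\in\mathcal D$ in the pullback sense. Suppose also that, almost surely, $\Phi(t_k,\theta_{-t_k}\omega,u_k)$ has a convergent subsequence whenever $t_k\to\infty$ and $u_k\in B(\theta_{-t_k}\omega)$ with $B\in\mathcal D$. Then $\Phi$ has a unique random attractor.
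\end{prop}

\section{Collapse of random attractors}

In this section, we give a criterion for the collapse of an order-preserving cocycle. Let $O\subseteq\R^n$ be open, let $X=L^\infty(O)$, and let $X_0$ be the closure of $C_c(O)$ in $X$. Let $\Phi$ be a cocycle on $X$, defined for every $\omega\in\Omega$, which preserves the pointwise order and the space $X_0$, and whose trajectories in $X_0$ are continuous. For $t>0$ we suppose that $\Phi(t,\omega,u)$ is a continuous function on $O$ and a $C^1$ function of $(\omega|_{[0,t]},u)$, that $\Phi$ and $D_u\Phi$ are continuous in $t$, and that $\|D_u\Phi\|\le e^{\beta t}$.

Put $P_t\Psi(u)=\E\Psi(\Phi(t,\cdot,u))$. Let $\mathcal M$ be the set of bounded increasing $C^1$ functions $\Psi:X\to\R$ with bounded derivative. It is preserved by $P_t$. For $\Psi\in\mathcal M$ we write $\osc\Psi=\sup\Psi-\inf\Psi$. Since $D\Psi(u)$ is a positive functional, the Lipschitz constant of $\Psi$ is
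$$
\Lip\Psi=\sup_{u\in X}D\Psi(u)1 .
$$
A nonempty closed set $C\subseteq X$ is called \emph{trapping} if $\Phi(t,\omega,C)\subseteq C$ for all $t\ge0$ and all $\omega\in\Omega$. The Wiener measure has full support, so the support of a stationary measure of $P_t$ on $X_0$ is trapping.

We assume that the pointwise limits $u^\pm(t,\omega)=\lim_{k\to\infty}\Phi(t,\omega,\pm k)$ are continuous functions with $\E\|u^\pm(t,\cdot)\|_\infty<\infty$ for $t\ge1$. We also assume that there are random equilibria $\xi^-\le\xi^+$ in $X_0$, depending only on $\omega|_{(-\infty,0]}$, such that
\be\label{c1}
\lim_{t\to\infty}\E\|u^\pm(t,\omega)-\xi^\pm(\theta_t\omega)\|_\infty=0 .
\ee
The second condition is that, for some $T_0>0$ and $L>0$,
\be\label{c2}
\Lip P_{T_0}\Psi\le L\osc\Psi+\tfrac12\Lip\Psi\quad\mbox{for all }\Psi\in\mathcal M.
\ee
The third condition is that
\be\label{c3}
\inf\{\|u-u'\|_\infty:\ u\in C,\ u'\in C'\}=0\quad\mbox{for all trapping sets } C,C'\subseteq X_0 .
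\ee

\begin{thm}\label{abs}
Suppose \eqref{c1} and \eqref{c2} hold. Then the supports of two different ergodic stationary measures on $X_0$ are at distance at least $1/(3L)$. If \eqref{c3} also holds, then $\xi^+=\xi^-$ almost surely and
\be\label{abs1}
\sup_{x\in O}\E\big(u^+(t,\cdot)(x)-u^-(t,\cdot)(x)\big)\le ce^{-\alpha t},\qquad t\ge1 .
\ee
\end{thm}

\begin{proof}
Since $P_t$ does not increase oscillation, \eqref{c2} gives
\be\label{abs2}
\Lip P_{kT_0}\Psi\le2L\osc\Psi+2^{-k}\Lip\Psi,\qquad k\ge1 .
\ee
Let $\mu\ne\mu'$ be ergodic. The class $\mathcal M$ separates measures on $X_0$, because it contains the finite products of functions $\zeta((a,u))$ with $0\le a\in L^1(O)$ and $0\le\zeta\in C^1_b(\R)$ increasing. So we may suppose that $\mu(\Psi)<\mu'(\Psi)$ for some $\Psi\in\mathcal M$. The averages $\Psi_N=N^{-1}\int_0^NP_t\Psi\,dt\in\mathcal M$ tend to $\mu(\Psi)$ in $L^2(\mu)$ and to $\mu'(\Psi)$ in $L^2(\mu')$.

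Take a smooth increasing $\zeta:\R\to[0,1]$ which is $0$ at $\mu(\Psi)$ and $1$ at $\mu'(\Psi)$. By \eqref{abs2} we can choose $k_N$ so that $\tilde\Psi_N=P_{k_NT_0}(\zeta\circ\Psi_N)$ has Lipschitz constant at most $3L$. These functions take values in $[0,1]$, and by stationarity $\mu(\tilde\Psi_N)\to0$ and $\mu'(\tilde\Psi_N)\to1$. Being equicontinuous, they tend to $0$ at each point of the support of $\mu$ and to $1$ at each point of the support of $\mu'$. This proves the first assertion.

The laws of $\xi^\pm$ are stationary, since $\xi^\pm$ is independent of the future of $\omega$. They are ergodic, since $\theta_t$ is ergodic. Under \eqref{c3} they must therefore coincide, and $\xi^-\le\xi^+$ gives $\xi^-=\xi^+$ almost surely. By \eqref{c1} there is $T=kT_0$ such that $\E\|u^+(T)-u^-(T)\|_\infty\le1/(16L)$. Then $\osc P_T\Psi\le\Lip\Psi/(16L)$, and with \eqref{abs2} we get
$$
\Lip P_T\Psi+4L\osc P_T\Psi\le\tfrac34\big(\Lip\Psi+4L\osc\Psi\big).
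$$
We iterate this inequality for $\Psi(u)=\E\Phi(1,\cdot,u)(x)$, whose oscillation and Lipschitz constant are bounded uniformly in $x$. By monotone convergence, $\osc P_{t-1}\Psi$ is the expectation in \eqref{abs1}. The theorem follows.
\end{proof}

Inequalities of the form \eqref{c2}, and their combination with irreducibility to obtain a spectral gap, come from \cite{hm08,hm11}, where they are required for all smooth observables. The passage from uniqueness of the stationary measure to $\xi^+=\xi^-$ is the argument of \cite{cs}. Here \eqref{c2} is required only on $\mathcal M$. For this reason we shall not need the brackets to span a dense subspace, as in \cite{hm11}, nor the order of two solutions to be exactly reversed, as in \cite{bs}.

\section{Stochastic Reaction-Diffusion equations}

From now on, $O$ is either $\R^n$ or a bounded connected smooth domain, and $\Delta$ carries the Dirichlet condition. Let $\mathcal C$ be the space of functions in $C(\overline O)\cap L^2(O)$ that tend to zero at infinity, and put
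$$
\mathcal H=\{a:\ \partial^\gamma a\in\mathcal C\ \mbox{for } |\gamma|\le2,\quad a|_{\partial O}=0\}.
$$
The space $\mathcal H$ is an algebra. We consider \eqref{intro1} on $O$ under the standing assumptions
\be\label{f1}
f(x,s)=\sum_{j=1}^mb_j(x)s^j,\qquad m\ge3\ \mbox{odd},\qquad b_m=-1,
\ee
\be\label{f2}
g\in\mathcal C,\qquad b_j-\bar b_j\in\mathcal C,\qquad 0\neq h\in\mathcal H,
\ee
where the constants $\bar b_j$ satisfy $\bar b_m=-1$ and
\be\label{f3}
s\bar f(s)\le0\quad\mbox{for all } s\in\R,\qquad \bar f(s)=\sum_{j=1}^m\bar b_js^j .
\ee
An example on $\R^n$ is $f=b(x)s-s^3$ with any $b\in\mathcal C$. On a bounded domain we can take $\bar f(s)=-s^m$, so \eqref{f3} is no restriction, and \eqref{ci} is included. Set
$$
F(x,s)=f(x,s)+g(x)-\lambda s,\qquad F'=\partial_sF,
$$
and fix $\beta\ge0$ with $F'\le\beta$.

Given $w\in C([0,T])$ with $w(0)=0$, we put $u=v+wh$, where $v$ is the mild solution of
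\be\label{v1}
v_t=\Delta v+F(x,v+wh)+w\Delta h,\qquad v(0)=u_0\in X .
\ee
By the comparison principle, $v$ exists on $[0,T]$, is bounded, and is increasing in $u_0$. With $w=\epsilon\omega$, we define $\Phi_\epsilon(t,\omega,u_0)=u(t)$. Note that the trapping sets of $\Phi_\epsilon$ do not depend on $\epsilon>0$. Two solutions with the same $w$ satisfy
\be\label{lip}
|u(t)-u'(t)|\le e^{\beta t}e^{t\Delta}|u_0-u_0'| .
\ee
Hence $\Phi_\epsilon$ extends from $L^2\cap L^\infty$ to a continuous random dynamical system on $L^2(O)$. Random attractors always refer to this space.

The integral form of \eqref{v1} is a polynomial equation for $v\in L^\infty((0,T)\times O)$, and its linearization is an invertible Volterra equation. By the implicit function theorem, $v(t)\in X$ is a real analytic function of $(u_0,w)\in X\times L^\infty(0,T)$. The smoothing of $e^{t\Delta}$ gives $v\in C^{2/3}_{loc}((0,T];X)$.

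Let $J_{s,t}$ be the solution operator of $z_t=\Delta z+pz$, where $p=F'(x,u(t,x))$. For $z\ge0$,
\be\label{J}
e^{-\|p\|_\infty(t-s)}e^{(t-s)\Delta}z\le J_{s,t}z\le e^{\beta(t-s)}e^{(t-s)\Delta}z .
\ee
The derivative of $\Phi_\epsilon(T,\omega,u_0)$ in $u_0$ is $J_{0,T}$. Its derivative in $\omega$, in a direction $r\in\mathbb H=\{r\in H^1(0,T):r(0)=0\}$, is
\be\label{Ar}
A_r=\epsilon\int_0^TJ_{s,T}h\ \dot r(s)\,ds\in X_0 .
\ee
Thus $\Phi_\epsilon$ has the properties listed in the first paragraph of Section 3.

\section{Uniform estimates of solutions}

In this section, we derive estimates that are uniform in the initial datum. Conditions \eqref{f1}--\eqref{f3} are assumed in all that follows. We write $|w|_T=\max_{[0,T]}|w|$.

\begin{lem}\label{l51}
There is $c$, independent of $u_0$, $w$ and $T$, such that for $0<t\le T$,
$$
\|u(t)\|_\infty\le c\big(t^{-1/(m-1)}+1+|w|_T\big),\qquad\|\nabla u(1)\|_\infty\le c(1+|w|_1)^m .
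$$
If $u_0\in L^2(O)$, then also $\|u(1)\|\le e^\beta\|u_0\|+c(1+|w|_1)^m$.
\end{lem}

\begin{proof}
For $|s|\ge c_1(1+|w|_T)$ we have $\sgn(s)\big(F(x,s+wh)+w\Delta h\big)\le-\frac12|s|^m$. Hence $c_1(1+|w|_T)+(\frac{m-1}2t)^{-1/(m-1)}$ is a supersolution of \eqref{v1}, and its negative is a subsolution. This gives the first bound. The second follows from Duhamel's formula on $[\frac12,1]$ and $\|\nabla e^{t\Delta}z\|_\infty\le ct^{-1/2}\|z\|_\infty$. For the third, we write \eqref{v1} as a linear equation with potential at most $\beta$ and source $F(\cdot,wh)+w\Delta h$.
\end{proof}

As in \cite{blw,wang}, we use the stationary solution $y(\theta_t\omega)$ of $dy+\lambda y\,dt=dW$, given by $y(\omega)=-\lambda\int_{-\infty}^0e^{\lambda s}\omega(s)\,ds$. It is defined on the invariant set of full measure where $\omega$ grows sublinearly. Put
$$
\Theta(\omega)=c\Big(1+|y(\omega)|+\max_{[-1,0]}|\omega|\Big)^m,\qquad q=|g|+|h|+|\Delta h|+\sum_j|b_j-\bar b_j|,
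$$
$$
Z(\omega)=\epsilon|y(\omega)||h|+\int_0^\infty\Theta(\theta_{-s}\omega)\,e^{s(\Delta-\lambda)}q\,ds .
$$
Then $Z(\omega)\in X_0\cap L^2(O)$, and $\Theta$ has moments of all orders. Both $\Theta(\theta_t\omega)$ and $\|Z(\theta_t\omega)\|$ grow at most polynomially in $|t|$. By Minkowski's inequality,
\be\label{Z}
\int_O\big(\E Z(x)^4\big)^{1/2}dx\le c\,\big\|\,|h|+(\lambda-\Delta)^{-1}q\,\big\|^2<\infty .
\ee

\begin{lem}\label{l52}
If the constant in $\Theta$ is large enough, then for every $u_0$ in $X$ or $L^2(O)$ and every $t\ge1$, the solution $u(t)=\Phi_\epsilon(t,\omega,u_0)$ satisfies
\be\label{dom}
\|u(t)\|_\infty+\|\nabla u(t)\|_\infty\le\Theta(\theta_t\omega),\qquad|u(t)|\le e^{(t-1)(\Delta-\lambda)}|v_1|+Z(\theta_t\omega).
\ee
Here $v_1=u(1)-\epsilon y(\theta_1\omega)h$ satisfies $\|v_1\|_\infty\le\Theta(\theta_1\omega)$ and $\|v_1\|\le e^\beta\|u_0\|+\Theta(\theta_1\omega)$.
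\end{lem}

\begin{proof}
The first inequality and the bounds on $v_1$ follow from Lemma \ref{l51}, applied on $[t-1,t]$ and on $[0,1]$. The function $\tilde v=u-\epsilon y(\theta_t\omega)h$ solves
$$
\tilde v_t=\Delta\tilde v-\lambda\tilde v+\bar f(\tilde v)+\big[f(x,u)-\bar f(\tilde v)+g+\epsilon y(\theta_t\omega)\Delta h\big].
$$
For $t\ge1$, Lemma \ref{l51} bounds the bracket in absolute value by $\Theta(\theta_t\omega)q$. By \eqref{f3}, $\bar f(\tilde v)$ is $\tilde v$ times a nonpositive potential. Duhamel's formula now gives the second inequality.
\end{proof}

We next construct the extremal random equilibria, by the method of \cite{ac}.

\begin{lem}\label{l53}
The cocycle $\Phi_\epsilon$ satisfies \eqref{c1} and has a random attractor $\A_\epsilon$. The set $\A_\epsilon(\omega)$ contains $\xi^\pm(\omega)$ and lies between them.
\end{lem}

\begin{proof}
By Lemma \ref{l51} and \eqref{lip}, $u^\pm$ are solutions for $t>0$, and every solution lies between them. So $u^+(t,\theta_{-t}\omega)$ decreases in $t$ and $u^-(t,\theta_{-t}\omega)$ increases. For $t\geq1$ these functions are equicontinuous and bounded by $\Theta(\omega)$. They are also bounded by $e^{-\lambda(t-1)}\Theta(\theta_{1-t}\omega)+Z(\omega)$. Hence they converge uniformly to random equilibria $\xi^\pm$ with $|\xi^\pm|\le Z$. Dominated convergence and the invariance of $\PP$ give \eqref{c1}.

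By \eqref{dom}, the ball of radius $1+\|Z(\omega)\|$ in $L^2(O)$ is absorbing. A sequence as in Proposition \ref{att} has a locally uniformly convergent subsequence. It is dominated by $Z(\omega)$ up to a term that tends to zero in $L^2(O)$, so this subsequence converges in $L^2(O)$. Thus $\A_\epsilon$ exists. It contains the tempered equilibria $\xi^\pm$, and by invariance it lies between $u^-(t,\theta_{-t}\omega)$ and $u^+(t,\theta_{-t}\omega)$ for all $t$.
\end{proof}

The same proof gives the global attractor $\A_0$ when $\epsilon=0$. The next lemma shows that the linearized equation contracts in the far field.

\begin{lem}\label{l54}
Let $O=\R^n$. There is $c$ such that, for all $T\ge1$ and all $\omega$,
$$
\limsup_{|x|\to\infty}\ \sup_{u_0\in X}\,(J_{0,T}1)(x)\le ce^{-\lambda T}.
$$
\end{lem}

\begin{proof}
Take $|x_k|\to\infty$ and arbitrary initial data $u_{0,k}$. Translate the corresponding functions $v$ and $J_{0,t}1$ by $x_k$. By Lemma \ref{l51} and parabolic regularity, a subsequence converges locally uniformly on $(0,T]\times\R^n$ to a pair $(\bar u,\bar z)$, bounded for $t$ away from zero, with $0\le\bar z\le e^{\beta t}$. By \eqref{f2},
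$$
\bar u_t=\Delta\bar u-\lambda\bar u+\bar f(\bar u),\qquad\bar z_t=\Delta\bar z+(\bar f'(\bar u)-\lambda)\bar z .
$$
The supersolution of Lemma \ref{l51} gives $|\bar u(1)|\le c$, and then \eqref{f3} gives $|\bar u(t)|\le ce^{-\lambda t}$ for $t\ge1$. Since $\bar f'(0)\le0$, we have $\bar f'(\bar u)\le ce^{-\lambda t}$ for $t\geq1$. Hence $\bar z(T)\le ce^{-\lambda T}$, with $c$ independent of $T$ and $\omega$.
\end{proof}

Finally, we describe the effect of a large constant force.

\begin{lem}\label{l55}
Let $a\in\mathcal H$, and let $u_K$ solve $u_t=\Delta u+F(x,u)+Ka$ with $\|u_K(0)\|_\infty=O(K^{1/m})$. If $t_0>0$ and $a(x_0)\neq0$, then $\sgn(a(x_0))\,u_K(t_0,x_0)\to\infty$ as $K\to\infty$.
\end{lem}

\begin{proof}
Comparison with constants gives $|u_K|\le c_1K^{1/m}$. Suppose that $a\ge2\delta^m>0$ on a closed ball $B\subset O$ centered at $x_0$; the other sign is symmetric. Take a smooth $\zeta\le\delta$ on $[0,t_0]\times B$ with $\zeta(t_0,x_0)=\delta$ and $\zeta\le-c_1$ on the parabolic boundary. For $\underline u=K^{1/m}\zeta$ and large $K$,
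$$
\underline u_t-\Delta\underline u-F(x,\underline u)-Ka=K(\zeta^m-a)+o(K)<0 .
$$
Therefore $u_K(t_0,x_0)\ge\delta K^{1/m}$.
\end{proof}

\section{Gradient estimates for increasing observables}

In this section, we verify \eqref{c2}. Given $T>0$ and $u_0\in X$, we call $\omega$ \emph{exceptional} if there is a nonzero finite positive measure $\nu$ on $O$ such that
\be\label{exc}
\int_OJ_{t,T}h\,d\nu=0\quad\mbox{for all } t\in(0,T).
\ee
We say that the noise is \emph{effective} if, for every $T$ and $u_0$, the exceptional paths form a null set. We first show that this property implies \eqref{c2}, and then examine when it can fail.

\begin{lem}\label{l61}
If the noise is effective, then \eqref{c2} holds.
\end{lem}

\begin{proof}
Put $\eta=e^{-\beta}/8$. If $O=\R^n$, choose $T$ so that the bound in Lemma \ref{l54} is less than $\eta/2$; otherwise take $T=1$. For $r\in\mathbb H$, let
$$
Y_r(u_0,\omega)=\max\Big\{\eta,\ \sup_O\,(J_{0,T}1-A_r)\Big\}.
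$$
By \eqref{J} and \eqref{Ar}, $|A_r|$ is bounded by a function in $X_0$ that is independent of $u_0$ and $\omega$. So $Y_r$ is bounded. Moreover, for fixed $r$ and $\omega$, the supremum may be restricted to a compact subset of $\overline O$ independent of $u_0$.

Fix $u_0$ and a path $\omega$ that is not exceptional. The convex cone
$$
\{A_r-z:\ r\in\mathbb H,\ 0\le z\in X_0\}
$$
is dense in $X_0$. Otherwise, by the Hahn-Banach theorem, some nonzero finite signed measure is nonpositive on it. Such a measure is positive and annihilates every $A_r$, which is \eqref{exc}. Since $(J_{0,T}1-\eta)^+\in X_0$, we conclude that $\inf_rY_r=\eta$. The infimum may be taken over a fixed countable dense subset of $\mathbb H$. Hence there are $r_1,\dots,r_N$ such that $\E\min_iY_{r_i}(u_0,\cdot)<2\eta$.

Partition $\Omega$ according to the first index at which this minimum is attained. Condition the indicators of the parts on sufficiently many values $\omega(t_1),\dots,\omega(t_k)$, $t_j\in(0,T]$, and mollify. We obtain functions $\zeta_i\ge0$ of these values, of class $C_b^1$, with $\sum\zeta_i=1$ and
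\be\label{part}
\sum_i\E\big[\zeta_iY_{r_i}(u_0,\cdot)\big]<2\eta .
\ee

Let $\Psi\in\mathcal M$, normalized by $\inf\Psi=0$. We have $J_{0,T}1\le A_{r_i}+Y_{r_i}$, and $D\Psi$ is positive. Gaussian integration by parts therefore gives
\begin{align}
DP_T\Psi(u_0)1&\le\sum_i\E\big[\zeta_iD\Psi(u(T))A_{r_i}\big]+2\eta\Lip\Psi\nonumber\\
&=\sum_i\E\Big[\Psi(u(T))\Big(\zeta_i\int_0^T\dot r_i\,dW-D_{r_i}\zeta_i\Big)\Big]+2\eta\Lip\Psi\nonumber\\
&\le L_0\osc\Psi+2\eta\Lip\Psi,\label{ibp}
\end{align}
where $L_0$ depends only on the $r_i$ and $\zeta_i$.

The set $B_M=\{u:\|u\|_\infty+\|\nabla u\|_\infty\le M\}$ is compact for locally uniform convergence on $\overline O$. Suppose $u_{0,k}\to u_0$ in $B_M$. By \eqref{lip}, the potentials $p_k$ converge to $p$ boundedly and pointwise. For $z\in X$, Duhamel's formula gives
$$
|J^k_{s,T}z-J_{s,T}z|\le e^{\beta T}\|z\|_\infty\int_0^Te^{(T-t)\Delta}|p_k-p|\,dt,
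$$
which tends to zero locally uniformly. Thus $Y_r(\cdot,\omega)$ is continuous on $B_M$. So \eqref{part} persists near $u_0$ in $B_M$, with the same $r_i$ and $\zeta_i$. By compactness, \eqref{ibp} holds on all of $B_M$ with one constant $L_M$.

For arbitrary $u_0\in X$, we use $J_{0,1}1\le e^\beta$ and the Markov property to get
$$
DP_{T+1}\Psi(u_0)1\le e^\beta\Big(L_M\osc\Psi+2\eta\Lip\Psi+e^{\beta T}\,\PP\big(u(1)\notin B_M\big)\Lip\Psi\Big).
$$
By Lemma \ref{l51}, the probability tends to zero as $M\to\infty$, uniformly in $u_0$. Since $2\eta e^\beta=\frac14$, we obtain \eqref{c2} with $T_0=T+1$.
\end{proof}

We call a continuous path \emph{rough} if it is not of class $C^{2/3}$ on any interval. Almost every $\omega$ is rough. The next lemma is a qualitative form of the results on polynomials in the noise used in \cite{mp,hm11,kns}.

\begin{lem}\label{l62}
Let $Q(t,s)$ be a polynomial in $s$ with coefficients in $C^{2/3}_{loc}(0,T)$. If $w$ is rough and $Q(t,w(t))=0$ on $(0,T)$, then $Q=0$.
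\end{lem}

\begin{proof}
If $\partial_sQ(t_0,w(t_0))\ne0$, then for $t,t'$ near $t_0$,
\begin{align*}
|w(t)-w(t')|&\le c|Q(t,w(t))-Q(t,w(t'))|\\
&=c|Q(t',w(t'))-Q(t,w(t'))|\le c|t-t'|^{2/3},
\end{align*}
which is impossible. So $\partial_sQ$ satisfies the same hypotheses as $Q$. By induction, all derivatives of $Q(t,\cdot)$ vanish at $w(t)$.
\end{proof}

If the noise is not effective, there are $T$, $u_0$ and a rough exceptional path $\omega$. In the rest of this section we consider such a path, with a measure $\nu$ as in \eqref{exc}, and we put $w=\epsilon\omega$. Define $\psi(t)$ by $(\psi(t),z)=\int J_{t,T}z\,d\nu$. It solves
$$
\psi(t)=e^{(T-t)\Delta}\nu+\int_t^Te^{(s-t)\Delta}(p\psi)(s)\,ds .
$$
Hence $\psi\in C^{2/3}_{loc}((0,T);L^1(O))$, and $\psi$ is continuous on $(0,T)\times O$. By \eqref{J} it is strictly positive there. Moreover,
\be\label{adj}
(\psi(t),h)=0,\qquad\frac d{dt}(\psi(t),a)=-(\psi(t),\Delta a+F'(\cdot,u(t))a)\quad\mbox{for } a\in\mathcal H .
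\ee

\begin{lem}\label{l63}
We have $(\psi(t),\phi(h))=0$ for every continuous odd function $\phi$ vanishing near zero. Consequently, the noise is effective if $\sup h\ne\sup(-h)$.
\end{lem}

\begin{proof}
Suppose $a\in\mathcal H$ is orthogonal to $\psi(t)$ for all $t$. By \eqref{adj}, Lemma \ref{l62} applies to
$$
Q(t,s)=\big(\psi(t),\Delta a+F'(\cdot,v(t)+sh)a\big).
$$
Its coefficient of $s^{m-1}$ is $-m(\psi(t),h^{m-1}a)$, so $h^{m-1}a$ has the same property as $a$. Starting from $a=h$, we find that $\psi(t)$ is orthogonal to $h\,\zeta(h^{m-1})$ for every polynomial $\zeta$, and hence for every continuous $\zeta$. Since $m-1$ is even, this proves the first assertion.

Both $\sup h$ and $\sup(-h)$ are nonnegative. If they differ, take $\phi$ with $\phi(s)=0$ exactly when $|s|$ does not exceed the smaller of the two. Then $\phi(h)$ is nonzero and has one sign, which contradicts $\psi>0$.
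\end{proof}

To go further, assume that $h$, $g$ and the $b_j$ belong to $C^\infty(O)$. By interior regularity, $v$ is then a $C^1$ function of $t>0$ with values in $C^\infty(O)$. Put $\kappa=b_{m-1}/m$ and $U=u-\kappa$. The drift takes the form
\be\label{B}
G_0(u):=\Delta u+F(x,u)=\Delta U+\sum_{j=0}^mB_j(x)U^j,\qquad B_m=-1,\quad B_{m-1}=0 .
\ee

Let $\mathcal P$ be the space of polynomials $G(u)$ in $u$ and its spatial derivatives, with coefficients in $C^\infty(O)$. It is a Lie algebra under
$$
\ad_GH=[G,H]=DH(u)G(u)-DG(u)H(u).
$$
Functions of $x$ are regarded as elements of $\mathcal P$ that do not depend on $u$. Let $\mathcal N$ consist of those $G\in\mathcal P$ whose coefficients have compact support in $O$ and which satisfy $(\psi(t),G(u(t)))=0$ on $(0,T)$. Put
$$
\mathcal L=\{H\in\mathcal P:\ [H,\mathcal N]\subseteq\mathcal N\},\qquad\I=\mathcal L\cap\mathcal N .
$$
By the Jacobi identity, $\mathcal L$ is a Lie algebra, and $\I$ is an ideal of $\mathcal L$.

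Below, $\phi$ denotes a smooth odd function vanishing near zero. A \emph{cutoff} is a function $\rho=\chi(h)$, where $\chi$ is smooth, even and vanishes near zero. Both $\phi(h)$ and $\rho$ have compact support in $O$. Given $\rho$, we write $\tilde\rho$ for a cutoff equal to one near the support of $\rho$. We put $\sigma=\sgn h$.

\begin{lem}\label{l64}
We have $G_0\in\mathcal L$. For all $\rho$ and $\phi$, the ideal $\I$ contains
$$
\rho B_jU^j\quad(j\ne1),\qquad\Lambda_\rho=2\nabla\rho\cdot\nabla U+(\Delta\rho)U,
$$
$$
M_{j,l}(\phi)=\phi(h)(\sigma U)^j|\nabla h|^{2l}\quad(j,l\ge0).
$$
\end{lem}

\begin{proof}
Let $G\in\mathcal N$. The polynomial $Q(t,s)=(\psi(t),G(v(t)+sh))$ has $C^1$ coefficients, so it vanishes by Lemma \ref{l62}. We evaluate $\partial_sQ$ and $\partial_tQ$ at $s=w(t)$, using \eqref{adj} and $v_t=G_0(u)$. This shows that $[h,G]$ and $[G_0,G]$ lie in $\mathcal N$. Thus $h,G_0\in\mathcal L$.

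For a function $a$, formula \eqref{B} gives
\be\label{br}
\ad_h^{m-1}\ad_aG_0=-m!\,h^{m-1}a,\qquad\ad_h^{m-2}\ad_aG_0=-m!\,h^{m-2}aU .
\ee
By the first identity, $h\,\zeta(h^{m-1})\in\mathcal L$ for all polynomials $\zeta$. The functions in $\mathcal L$ form a closed subspace of $C^\infty(O)$, so $\phi(h)\in\mathcal L$. By Lemma \ref{l63}, $\phi(h)\in\I$. The second identity now gives $\rho U\in\I$ for every cutoff $\rho$.

Direct calculation shows that
$$
[\rho U,G_0]=\Lambda_\rho+\sum_j(j-1)\rho B_jU^j,\qquad[\rho_1U,\Lambda_\rho]=2(\nabla\rho\cdot\nabla\rho_1)U .
$$
Consequently, for $k\ge1$,
$$
\ad^k_{\tilde\rho U}[\rho U,G_0]=\sum_j(j-1)^{k+1}\rho B_jU^j\in\I .
$$
Inverting a Vandermonde matrix, we get $\rho B_jU^j\in\I$ for $j\ne1$. Therefore $\Lambda_\rho\in\I$ and $\chi'(h)\chi_1'(h)|\nabla h|^2U\in\I$. Every cutoff can be written as $\chi'(h)\chi_1'(h)$: take $\chi_1(s)=s^2/2$ outside a small neighborhood of zero and integrate to find $\chi$.

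Let $\Sigma$ be the set of $(j,l)$ such that $M_{j,l}(\phi)\in\I$ for all $\phi$. We have shown that $\Sigma$ contains $(0,0)$, $(1,0)$, $(m,0)$ and $(1,1)$. If $\phi_1=\sgn$ on the support of $\phi$, then for $j\ne j'$,
$$
[M_{j,l}(\phi),M_{j',l'}(\phi_1)]=(j'-j)M_{j+j'-1,\,l+l'}(\phi).
$$
Brackets with $(0,0)$ lower $j$, so $(2,0),(3,0)\in\Sigma$. Brackets with $(2,0)$ then give every $(j,0)$. Brackets with $(1,1)$ give every $(j,l)$ with $j\ne1$. Lowering $j$ once more gives $(1,l)$.
\end{proof}

We first apply this lemma to analytic data. Let $\mathcal G$ be the space of functions $a$ on $\R^n$ such that $e^{\delta|\cdot|}\hat a\in L^2$ for some $\delta>0$. It is an algebra of real analytic functions, closed under differentiation. A set of functions is called \emph{unordered} if $u\le u'$ implies $u=u'$ for its elements.

\begin{lem}\label{l65}
Let $O=\R^n$ and $h,\,g,\,b_j-\bar b_j\in\mathcal G$. If the noise is not effective, then some unordered closed affine subspace of $X$ is trapping. If in addition $h\in L^1(\R^n)$, then $\int h\,dx=0$.
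\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of $a\in\R+\mathcal G$ such that $\rho a\in\I$ for every cutoff $\rho$. It contains $h$. Let $a,a_1,a_2,\ldots\in\mathcal V$. Bracketing $\rho U^3$ and $\rho B_jU^j$ with the functions $\tilde\rho a_i$, we get
$$
a_1a_2a_3\in\mathcal V,\qquad B_ja_1\cdots a_j\in\mathcal V\quad(j\ne1).
$$
Next,
$$
[\rho a,G_0]-\sum_{j\ge2}[\rho a,\tilde\rho B_jU^j]=(\Delta+B_1)(\rho a)\in\I .
$$
A function in $\I$ can be multiplied by a cutoff $\rho_1$, by bracketing it with $\rho_1U$. Taking $\rho=\tilde\rho_1$, we obtain $(\Delta+B_1)a\in\mathcal V$.

To separate these two terms, note that
$$
[\tilde\rho h,\Lambda_\rho]=h\chi'(h)\Delta h+\big(2\chi'(h)+h\chi''(h)\big)|\nabla h|^2 .
$$
The last term has the form $M_{0,1}(\phi)$, and $h\chi'(h)$ is an arbitrary cutoff. So $\Delta h\in\mathcal V$, and then $B_1h\in\mathcal V$. Hence $(B_1h)ha\in\mathcal V$. Since $\rho/h^2$ is a cutoff, it follows that $B_1a\in\mathcal V$ and $\Delta a\in\mathcal V$.

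For $a\in\mathcal G$, the function $e^{t\Delta}a$ lies in the closed span of $\{\Delta^ka\}_{k\geq0}$ in $X_0$. Indeed, suppose a finite signed measure $\nu_1$ annihilates every $\Delta^ka$. The function $\tau\mapsto\int\cos(\tau\sqrt{-\Delta})a\,d\nu_1$ is analytic in a strip around $\R$, and all its derivatives vanish at zero. So it vanishes, and a Gaussian average in $\tau$ gives $\int e^{t\Delta}a\,d\nu_1=0$.

For $a\in\mathcal V$ we have $\Delta a\in\mathcal G$ and $e^{t\Delta}a=a+\int_0^te^{s\Delta}\Delta a\,ds$. Therefore the closure $\overline{\mathcal V}$ in $X$ is invariant under $e^{t\Delta}$. It is also invariant under $U\mapsto\sum B_jU^j$, and it contains $h$ and $\Delta h$. By Picard iteration, $\kappa+\overline{\mathcal V}$ is trapping.

Since $h\ne0$ almost everywhere, letting $\rho\to1$ shows that $\psi(t)$ is orthogonal to $\overline{\mathcal V}$. As $\psi>0$, this space is unordered. Finally, if $h\in L^1$, then $(4\pi s)^{n/2}e^{s\Delta}h\to\int h\,dx$ boundedly and pointwise as $s\to\infty$. These functions are orthogonal to $\psi(t)\in L^1$, so $\int h\,dx=0$.
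\end{proof}

In one dimension we can identify the symmetry, and $h$ need not be analytic. For equation \eqref{ci} we extend $h$ and the solutions to odd $2\pi$-periodic functions. The extended solutions satisfy the same equation on $\R$.

\begin{lem}\label{l66}
Let $h\in C^\infty(O)$. Suppose either that $O=\R$ and $g$ and the $b_j$ are real analytic, or that the equation is \eqref{ci}. If the noise is not effective, there is an isometry $R$ of $\R$, which maps some point of $O$ to a different point of $O$, such that
\be\label{sym}
h\circ R=-h,\qquad B_j\circ R=(-1)^{j+1}B_j\quad(0\le j\le m)\qquad\mbox{on }\R .
\ee\end{lem}

\begin{proof}
By Sard's theorem and the compactness of the sets $\{|h|\ge\delta\}$, there is an interval $[s_1,s_2]\subset(0,\max|h|)$ of regular values of $|h|$. For $s\in(s_1,s_2)$, the set $\{|h|=s\}$ consists of finitely many smooth branches $x_i(s)$. Let $\sigma_i$ be the sign of $h$ on the $i$th branch.

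Take a rough exceptional path. In $(\psi,M_{j,l}(\phi))=0$ we change variables to $s=|h(x)|$ and let $\phi$ vary. This gives, for all $j,l\ge0$ and all $(t,s)$,
$$
\sum_i\sigma_i\,\psi(t,x_i(s))\,|x_i'(s)|\ \big(\sigma_iU(t,x_i(s))\big)^j\ h'(x_i(s))^{2l}=0 .
$$
The weights $\psi|x_i'|$ are positive. By polynomial interpolation, for each $(t,s)$ there are two branches $i,i'$ of opposite signs on which the pair $(\sigma U,h'^2)$ takes the same value. There are finitely many pairs of branches, and each defines a closed set of $(t,s)$. So one pair works on an open rectangle with rational corners. There the map $R=x_{i'}\circ x_i^{-1}$ satisfies $|R'|=1$, so it extends to an isometry. We obtain open intervals $I_1\subset(0,T)$ and $I_2\subset O$ such that
\be\label{loc}
h\circ R=-h\neq0\ \mbox{ on } I_2,\qquad z:=U+U\circ R=0\ \mbox{ on } I_1\times I_2 .
\ee

Only countably many triples $(R,I_1,I_2)$ can arise. Hence, for some $T$, $u_0$ and one of these triples, the closed set $\mathcal Z$ of paths on $[0,T]$ satisfying \eqref{loc} has positive measure. We claim that $\mathcal Z$ contains every path. Fix $0\ne r\in\mathbb H$. By the analyticity noted in Section 4, a line in direction $r$ is either contained in $\mathcal Z$ or meets it in a countable set. The conditional laws of $\omega$ on these lines are nondegenerate Gaussians. So $\omega+r\in\mathcal Z$ for almost every $\omega\in\mathcal Z$. Letting $r$ run through a countable dense set, we see that $\mathcal Z$ is dense, and the claim follows.

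By \eqref{v1}, \eqref{B} and \eqref{loc},
$$
\sum_j\big(B_j(x)+(-1)^jB_j(Rx)\big)U(t,x)^j=0\quad\mbox{on } I_1\times I_2 .
$$
For a rough path and $x\in I_2$, the function $U(\cdot,x)$ is not constant on $I_1$. So all these coefficients vanish on $I_2$, and by analyticity on $\R$. It follows that, on any time interval where $w$ is constant, $z$ solves $z_t=z_{xx}+\tilde pz$ on $\R$ with $\tilde p$ bounded.

We use the following unique continuation theorem \cite{ss}: a solution of such an equation that is locally in $L^2_tH^2_x$ and vanishes on $I\times I_2$, where $I$ is an open time interval, vanishes on $I\times\R$. Given any $w$ and $t\in I_1$, apply it to the stopped path $w(\min\{\cdot,t\})$, with $I=I_1\cap(t,T)$. By continuity, $z(t,\cdot)=0$ on $\R$. Thus $z=0$ on $I_1\times\R$ for every $w$. But $z$ is the sum of $w(t)(h+h\circ R)$ and a function that is locally $C^{2/3}$ in time. Taking $w$ rough, we obtain $h+h\circ R=0$.
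\end{proof}

\section{Collapse of random attractors for Reaction-Diffusion equations on $\R^n$}

In this section, we prove the first main theorem. To verify \eqref{c3}, we assume that for some $\gamma>0$,
\be\label{zero}
\frac{\partial f}{\partial s}(x,s)\le\lambda-\gamma\quad\mbox{for all } s\in\R\ \mbox{and almost every } x\in O\ \mbox{with } h(x)=0 .
\ee
This condition is void if $h\neq0$ almost everywhere. For $f=b(x)s-s^3$ on $\R^n$, it holds as soon as $h$ has no zero in the compact set $\{b\ge\lambda\}$.

\begin{lem}\label{l71}
Condition \eqref{zero} implies \eqref{c3}.
\end{lem}

\begin{proof}
Take $u_0\in C$, $u_0'\in C'$ and $w(t)=Kt$. The difference $z$ of the two solutions satisfies $z_t=\Delta z+p_Kz$, where $p_K\le\beta$ is the average of $F'$ between them. By Lemma \ref{l55}, $p_K\to-\infty$ wherever $t>0$ and $h\neq0$. Together with \eqref{zero}, this shows that $(p_K+\gamma)^+\to0$ boundedly and almost everywhere. By Duhamel's formula and \eqref{lip},
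$$
|z(T)|\le e^{-\gamma T}\|z(0)\|_\infty+e^{\beta T}\int_0^Te^{(T-t)\Delta}\Big[(p_K+\gamma)^+e^{t\Delta}|z(0)|\Big]dt .
$$
Since $e^{t\Delta}|z(0)|\in X_0$, the integral tends to zero uniformly as $K\to\infty$. It remains to let $T\to\infty$.
\end{proof}

The next proposition does not use \eqref{zero}, so it also applies to arbitrarily localized profiles.

\begin{prop}\label{p72}
Let $\epsilon>0$ and suppose the noise is effective. Then there are only finitely many ergodic stationary measures on $X_0$. The attractor is almost surely a single point $\xi_\epsilon(\omega)$ if and only if \eqref{c3} holds. In that case,
\be\label{rate}
\E\sup_{u_0\in L^2\cup L^\infty}\|\Phi_\epsilon(t,\omega,u_0)-\xi_\epsilon(\theta_t\omega)\|_\infty\le ce^{-\alpha t},\qquad t\ge1 .
\ee
\end{prop}

\begin{proof}
By Lemmas \ref{l53} and \ref{l61}, Theorem \ref{abs} applies. Using \eqref{dom} for the path $\omega=0$ and letting $t\to\infty$, we see that every trapping subset of $X_0$ meets the compact set
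$$
\{u\in X_0:\ |u|\le Z(0),\ \|\nabla u\|_\infty\le\Theta(0)\}.
$$
The supports of the ergodic measures are uniformly separated, so there are finitely many of them.

If the attractor is a single point, then $\xi^+=\xi^-$ is the uniform limit of $\Phi_\epsilon(t,\theta_{-t}\omega,u_0)$ for every $u_0$. It therefore belongs to every trapping set, and \eqref{c3} holds. Conversely, \eqref{c3} gives $\xi^+=\xi^-$, and Lemma \ref{l53} shows that the attractor is a single point.

It remains to prove \eqref{rate}. Let $D(t)=u^+(t,\omega)-u^-(t,\omega)$. By \eqref{dom}, $D(t)\le2\Theta(\theta_t\omega)$ and
$$
D(t)\le2e^{-\lambda(t-1)}\Theta(\theta_1\omega)+D_1(t),\qquad D_1(t)=\min\{D(t),2Z(\theta_t\omega)\}.
$$
From \eqref{abs1} and $\E D^4\le(\E D)^{1/2}(\E D^7)^{1/2}$, the quantity $\sup_x\E D(t,x)^4$ decays exponentially. Since $D_1^4\le4Z^2D^2$, the Cauchy-Schwarz inequality and \eqref{Z} give $\E\|D_1(t)\|_4^4\le ce^{-\alpha t}$. Finally, $D(t+1)\le e^\beta e^\Delta D(t)$ by \eqref{lip}, and $e^\Delta$ maps $L^4$ boundedly into $L^\infty$. Hence $\E\|D(t)\|_\infty\le ce^{-\alpha t}$, which implies \eqref{rate}.
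\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let \eqref{f1}--\eqref{f3} and \eqref{zero} hold. Assume one of the following.

{\rm(a)} $\sup h\neq\sup(-h)$.

{\rm(b)} $O=\R^n$, the functions $h$, $g$ and $b_j-\bar b_j$ belong to $\mathcal G$, and $h$ is integrable with $\int h\,dx\ne0$.

{\rm(c)} $O=\R^n$, the functions $h$, $g$ and $b_j-\bar b_j$ belong to $\mathcal G$, and no unordered closed affine subspace of $L^\infty(\R^n)$ is trapping.

{\rm(d)} $O=\R$, $h$ is smooth, $g$ and the $b_j$ are real analytic, and no reflection $R$ satisfies \eqref{sym}.

\noindent Then for every $\epsilon>0$, the random attractor of \eqref{intro1} is almost surely a single point $\xi_\epsilon(\omega)$, and \eqref{rate} holds. The law of $\xi_\epsilon$ is the only stationary measure. Moreover, almost surely,
$$
\dist_{L^2(O)}(\A_0,\A_\epsilon(\omega))\ge\tfrac12\operatorname{diam}\A_0 .
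$$
\end{thm}

\begin{proof}
The noise is effective by Lemma \ref{l63} in case (a), and by Lemma \ref{l65} in cases (b) and (c). In case (d) it is effective by Lemma \ref{l66}, because no translation can satisfy $h\circ R=-h$ for $0\ne h\in L^2(\R)$. Lemma \ref{l71} and Proposition \ref{p72} now give the collapse and \eqref{rate}, and \eqref{rate} implies uniqueness of the stationary measure. The last assertion is the triangle inequality.
\end{proof}

To show that symmetry can prevent collapse, we use the following necessary condition.

\begin{lem}\label{l74}
If $\A_\epsilon=\{\xi_\epsilon\}$ almost surely, then
\be\label{nec}
\int_O\E\big[F'(x,\xi_\epsilon(x))\big]\varphi^2\,dx\le\int_O|\nabla\varphi|^2dx\quad\mbox{for all }\varphi\in C_c^\infty(O).
\ee
\end{lem}

\begin{proof}
The function $z=\Phi_\epsilon(t,\omega,1)-\Phi_\epsilon(t,\omega,0)$ is positive and solves $z_t=\Delta z+\tilde pz$, where $\tilde p$ is the average of $F'$ between the two solutions. Hence
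\begin{align*}
\frac d{dt}\int\varphi^2\log z&=\int\Big(\varphi^2\frac{|\nabla z|^2}{z^2}-2\varphi\nabla\varphi\cdot\frac{\nabla z}z+\tilde p\varphi^2\Big)\\
&\ge\int\big(\tilde p\varphi^2-|\nabla\varphi|^2\big).
\end{align*}
By \eqref{dom}, $\E\int\varphi^2\log z$ is bounded above for $t\ge1$. It is finite at $t=1$, by the lower bound in \eqref{J} with $\tilde p$ in place of $p$. By \eqref{c1} and the moment bounds in \eqref{dom}, $\E\int\tilde p\varphi^2$ tends to the left side of \eqref{nec}. We integrate over $(1,t)$, take expectations, divide by $t$ and let $t\to\infty$.
\end{proof}

For example, let $O=\R^n$, $f=b(x)s-s^3$ and $g=0$, with $b$ even and $h$ odd in $x_1$. Suppose that $\Delta-\lambda+b$ has a positive eigenvalue but is at most $-\gamma<0$ on functions odd in $x_1$. This happens when $b$ is a Gaussian whose amplitude slightly exceeds the threshold of instability, because the ground state is simple and even. The solution starting from zero stays odd, and It\^o's formula gives $\E\|u(t)\|^2\le\epsilon^2\|h\|^2/(2\gamma)$. If the attractor were a point, $\xi_\epsilon$ would satisfy the same bound. For small $\epsilon$ this contradicts \eqref{nec}. So the conclusion of Theorem \ref{main} can fail when none of (a)--(d) holds, even if $h\in\mathcal G$.

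\section{The Chafee-Infante equation}

In this section, we treat \eqref{ci} with $\beta>1$ and $0\ne h\in\mathcal H\cap C^\infty(0,\pi)$. We first show that \eqref{zero} is not needed. The proof begins with the scaling device of geometric control theory; see \cite{as,ghm}.

\begin{lem}\label{l81}
Equation \eqref{ci} satisfies \eqref{c3}.
\end{lem}

\begin{proof}
Let $C\subseteq X_0$ be trapping, and let $V=\{a\in X_0:\ C+\R a\subseteq C\}$. This is a closed linear space. Using $w(t)=st/\tau$ on $[0,\tau]$ and letting $\tau\to0$, we see that $h\in V$.

Let $S(t)$ be the semiflow without noise, and let $a\in V\cap\mathcal H$ and $u_0\in C$. Then $v(t)=S(t)(u_0+Ka)-Ka$ lies in $C$. As long as $v$ stays bounded, it satisfies $v_t=v_{xx}-K^3a^3+O(K^2)$. By Duhamel's formula, $v(s/K^3)\to u_0-sa^3$ in $X_0$ as $K\to\infty$, for each $s>0$. The same holds for $-a$, so $a^3\in V$. By polarization, $h^2a\in V$. Hence $V$ contains all odd polynomials in $h$, and therefore all continuous odd functions of $h$.

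Take $[s_1,s_2]$ as in the proof of Lemma \ref{l66}. Put $a=\phi(h)$, where $\phi$ is smooth and odd, positive on $(s_1,s_2)$ and zero elsewhere on $[0,\infty)$. Then $\{a\ne0\}$ is a finite union of intervals with disjoint closures in $(0,\pi)$. We call the complementary open intervals \emph{gaps}. In \eqref{v1} with $a$ in place of $h$, step functions $w$ correspond to alternating $S(t)$ with translations along $a$. Approximating $w(t)=Kt$ by step functions, we see that every trapping set in $X_0$ is positively invariant under
\be\label{forced}
u_t=u_{xx}+\beta u-u^3+Ka .
\ee

It suffices to prove that all equilibria of \eqref{forced} are linearly stable when $K$ is large. Indeed, \eqref{forced} is a gradient system with precompact orbits, so every orbit then converges to an asymptotically stable equilibrium. The basins of these equilibria are open and disjoint, and they cover the connected space $X_0$. So there is only one equilibrium, and it belongs to every trapping set.

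Suppose, on the contrary, that along a sequence $K\to\infty$ there are equilibria $u_K$ and functions $0\le z_K\in H_0^1(0,\pi)$ with
\be\label{unst}
\|z_K\|=1,\qquad\int_0^\pi\big(z_K'^2+(3u_K^2-\beta)z_K^2\big)dx\le0 .
\ee
The maximum principle gives $\|u_K\|_\infty=O(K^{1/3})$. So Lemma \ref{l55} shows that $\sgn(a)u_K\to\infty$ on $\{a\neq0\}$. On each gap $G$, the function $u_K$ solves
\be\label{ode}
u''=u^3-\beta u,
\ee
an equation with first integral $\mathcal E=u'^2-\frac12(u^2-\beta)^2$. The Keller-Osserman bound $|u_K(x)|\le c(1+\dist(x,\partial G)^{-1})$ allows us to assume that $u_K\to u_G$ in $C^1_{loc}(G)$. We may also assume that $z_K\to z$ uniformly and weakly in $H^1_0$. Then $\|z\|=1$. By \eqref{unst} and Fatou's lemma, $z=0$ on $\{a\ne0\}$ and
\be\label{Q}
\sum_GQ_G(z)\le0,\qquad Q_G(z)=\int_G\big(z'^2+(3u_G^2-\beta)z^2\big)dx .
\ee

Each gap $G$ has an endpoint $x_1$ adjacent to $\{a\neq0\}$. We claim that $|u_K(x_1)|>\sqrt\beta$ for large $K$. By symmetry, suppose that $x_1$ is the left endpoint and that $a>0$ just to its left. Choosing $\mathcal E$ large, we find a solution $\tilde u$ of \eqref{ode} that decreases from $+\infty$ to $-\infty$ on an interval $(0,\ell)$ with $\ell<\min\{|G|,\pi/\sqrt\beta\}$. Fix a small $\delta>0$ with $\tilde u(2\delta)>\sqrt\beta$. On $(x_1-\delta,x_1-2\delta+\ell)$ we have $a\ge0$, so $u_K$ is a supersolution of \eqref{ode} there. Also $u_K(x_1-\delta)\ge\tilde u(\delta)$ for large $K$. The maximum principle holds on this interval, because its length is less than $\pi/\sqrt\beta$. Therefore $u_K(x)\ge\tilde u(x-x_1+2\delta)$, and the claim follows.

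By the claim, either $|u_K|\ge\sqrt\beta$ throughout $G$, or $|u_K|$ takes the value $\sqrt\beta$ and so $\mathcal E\ge0$. The same alternative holds for $u_G$. If $|u_G|\ge\sqrt\beta$ on $G$, then $Q_G(z)>0$ unless $z=0$ on $G$.

Otherwise, either $\mathcal E>0$ or $u_G$ is a bounded piece of a heteroclinic orbit of \eqref{ode}. In both cases $\inf_G|u_G'|>0$. Since $u_G'''=(3u_G^2-\beta)u_G'$, integration by parts gives
$$
Q_G(\zeta)=\int_Gu_G'^2\,\big|(\zeta/u_G')'\big|^2dx
$$
for compactly supported $\zeta\in H^1(G)$. Take $\zeta=(z-\delta)^+$ and let $\delta\to0$. By Fatou's lemma, $Q_G(z)>0$ unless $z/u_G'$ is constant. That constant must be zero, because $z$ vanishes at the ends of $G$.

Thus in every case $Q_G(z)>0$ unless $z=0$ on $G$. Now \eqref{Q} gives $z=0$, which contradicts $\|z\|=1$.
\end{proof}

We conclude with the classification of noise profiles.

\begin{thm}\label{cithm}
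Let $\beta>1$, and let $0\neq h\in C^2[0,\pi]\cap C^\infty(0,\pi)$ vanish at $0$ and $\pi$. Write $h=\sum_{k\ge1}h_k\sin kx$ and $d=\gcd\{k:\ h_k\neq0\}$.

{\rm(i)} If $d=1$, then for every $\epsilon>0$ the random attractor of \eqref{ci} is almost surely a single point, \eqref{rate} holds, and the stationary measure is unique.

{\rm(ii)} If $d\ge2$, then for all sufficiently small $\epsilon>0$ the random attractor almost surely has more than one point, and there are at least two stationary measures.
\end{thm}

\begin{proof}
The periods of the extended function $h$ are exactly the multiples of $2\pi/d$.

(i) Suppose the noise is not effective, and let $R$ be given by Lemma \ref{l66}. Then either $Rx=x+\tau$ with $0<|\tau|<\pi$, or $Rx=2\tau-x$ with $0<\tau<\pi$. Since $h$ is odd and $h\circ R=-h$, in both cases $2\tau$ is a period of $h$. This contradicts $d=1$. So the noise is effective, and Lemma \ref{l81} and Proposition \ref{p72} apply.

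(ii) The event $\{\xi^+=\xi^-\}$ is forward invariant under the shift, so its probability is zero or one. If it is zero, the laws of $\xi^\pm$ are different stationary measures, and we are done. Suppose then that $\xi^+=\xi^-=\xi_\epsilon$ almost surely along a sequence $\epsilon\to0$.

The solution starting from zero is odd and $2\pi/d$-periodic, and hence so is $\xi_\epsilon$. Thus $\xi_\epsilon(\theta_t\omega)$ solves the Dirichlet problem on $(0,\pi/d)$. Let $S_d(t)$ be the semiflow of that problem without noise. Let $\bar u\ge0$ be its largest equilibrium, which we extend to an odd $2\pi/d$-periodic function.

By Lemma \ref{l51} there is a deterministic $M\ge\sqrt\beta$ such that, for almost every $\omega$, $\|\xi_\epsilon(\omega)\|_\infty\le M$ when $\epsilon$ is small. Comparison and continuity in $w$ give
$$
\limsup_{\epsilon\to0}|\xi_\epsilon(\theta_t\omega)|\le S_d(t)M\quad\mbox{on }(0,\pi/d),
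$$
and $S_d(t)M$ decreases to $\bar u$ as $t\to\infty$. By stationarity, Lemma \ref{l51} and Fatou's lemma, $\limsup_{\epsilon\to0}\E\xi_\epsilon(x)^2\le\bar u(x)^2$ on $(0,\pi)$. Passing to the limit in \eqref{nec}, we obtain
\be\label{last}
\int_0^\pi\big(\varphi'^2+(3\bar u^2-\beta)\varphi^2\big)dx\ge0\quad\mbox{for all }\varphi\in H_0^1(0,\pi).
\ee

If $\bar u=0$, this fails for $\varphi=\sin x$, because $\beta>1$. Otherwise $\bar u'$ is a nontrivial solution of $\varphi''=(3\bar u^2-\beta)\varphi$. By maximality, $\bar u$ is symmetric about $\pi/(2d)$, so $\bar u'$ vanishes at $\pi/(2d)$ and $3\pi/(2d)$. Both points lie in $(0,\pi)$, since $d\ge2$. The first Dirichlet eigenvalue of $-\partial_x^2+3\bar u^2-\beta$ is therefore nonpositive on a proper subinterval of $(0,\pi)$, and so it is negative on $(0,\pi)$. This contradicts \eqref{last}.
\end{proof}

\end{document}
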